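\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\z{\mathsf Z}
\def\ord{\operatorname{ord}}
\def\Tr{\operatorname{Tr}}
\def\q{\mathfrak q}

\begin{document}

\title{Doubly primitive divisors of polynomial orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ingram and Silverman conjectured that a rational point with infinite orbit realizes all but finitely many pairs (preperiod, period) when it is reduced modulo primes. Once some geometric obstructions are set aside, this is known to follow from Vojta's Conjecture. We prove it unconditionally, with no exceptional pairs, for infinite families of polynomials and points. For example, if~$c$ is an odd integer and~$|c|>1$, then every preperiod and every period occur together for the orbit of~$c$ under~$x^5+c$ modulo some prime. The proof uses quadratic reciprocity in a cyclotomic field.
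\end{abstract}

\section{Introduction}\label{intro}

Let~$f\in\mathbb Q[x]$ have degree at least two, let~$\alpha\in\mathbb Q$, and write
$$
x_0=\alpha,\qquad x_{k+1}=f(x_k),
$$
so that~$x_k=f^k(\alpha)$. The point~$\alpha$ is \emph{wandering} if the~$x_k$ are distinct. If~$\alpha$ and the coefficients of~$f$ are integral at a prime~$q$, then the sequence~$(x_k)$ is eventually periodic modulo~$q$.

\begin{definition}
The point~$\alpha$ has \emph{portrait}~$(m,n)$ modulo such a prime~$q$ if~$x_m$ is the first term to be periodic modulo~$q$, and its least period is~$n$. The \emph{Zsigmondy set} of the orbit is
$$
\z(f,\alpha)=\{(m,n)\mid m\ge0,\ n\ge1,\ \alpha\mbox{ has portrait }(m,n)\mbox{ modulo no prime}\}.
$$
\end{definition}

Equivalently, the portrait is~$(m,n)$ when~$q$ divides~$x_{m+n}-x_m$ but divides no~$x_{u+v}-x_u$ with~$v\ge1$ and either~$u<m$ or~$v<n$. For this reason~$q$ is called a \emph{doubly primitive divisor}.

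When~$f$ is a power map, the portrait is determined by the multiplicative order of~$\alpha$ modulo~$q$. The orders that occur were found by Zsigmondy~\cite{zsigmondy}.

\begin{theorem}{\sc [Zsigmondy]}\label{zsig}
Let~$x\ne1$ be a positive rational number, and let~$k\ge3$,~$k\ne6$. Then there is a prime~$q$ such that~$x$ is a unit at~$q$ and has order~$k$ modulo~$q$.
\end{theorem}

Ingram and Silverman~\cite{IS} proposed two dynamical analogues. Their weak conjecture says that, for wandering~$\alpha$, the set~$\z(f,\alpha)$ contains only finitely many pairs~$(0,n)$. Their strong conjecture says that~$\z(f,\alpha)$ is finite. Faber and Granville~\cite{FG} found geometric obstructions to the strong form, and showed that, outside explicit families of maps, each fixed~$n$ occurs in~$\z(f,\alpha)$ for only finitely many~$m$. With the obstructions removed, Ghioca, Nguyen and Tucker~\cite{GNT1},~\cite{GNT2} proved the strong conjecture over function fields of characteristic zero, and deduced it over number fields from a conjecture of Vojta. The weak conjecture is known for the orbit of~$0$ under~$x^d+c$, by work of Rice~\cite{rice}, Doerksen and Haensch~\cite{DH} and Krieger~\cite{krieger}. As far as we know, the strong conjecture has not been proved for a single orbit over~$\mathbb Q$, other than for maps which come from algebraic groups.

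In this paper the strong conjecture is proved for infinite families of orbits. The results are uniform in the family, and in many cases they show that~$\z(f,\alpha)$ is empty. The conjecture in general remains open; in particular, our hypotheses exclude quadratic and cubic polynomials.

\section{Main results}

The method needs~$f$ to be a polynomial in~$x^\ell$, for an exponent of the following kind.

\begin{definition}
An integer~$\ell$ is \emph{admissible} if~$\ell=9$ or if~$\ell$ is a prime with~$\ell\ge5$.
\end{definition}

Every positive integer not of the form~$2^k$ or~$3\cdot2^k$ has an admissible divisor. Throughout the paper~$\ell$ is admissible.

\begin{theorem}\label{unicritical}
Let
$$
f(x)=x^d+c,
$$
where~$\ell$ divides~$d$ and~$c\in\mathbb Q$ has odd numerator and denominator. If~$d$ is even, assume also that~$c\equiv1\pmod4$. Then for all~$m\ge2$ and~$n\ge1$ with~$(\ell,n)\ne(7,2)$, there is a prime~$q\equiv1\pmod\ell$ modulo which~$0$ has portrait~$(m,n)$.
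\end{theorem}

The value~$m=1$ cannot be included, because~$x_{n+1}-x_1=x_n^d$ for this orbit. This is one of the obstructions mentioned in Section~\ref{intro}, and it disappears when the orbit is started later.

\begin{corollary}\label{empty}
Let~$f$ be as in Theorem~\ref{unicritical}, with~$\ell\ne7$. Then
$$
\z\bigl(f,f^k(0)\bigr)=\emptyset\quad\mbox{for all }k\ge2.
$$
If~$c$ is an integer and~$|c|>1$, then also~$\z(f,c)=\emptyset$.
\end{corollary}

\begin{example}\label{x5+1}
The orbit of~$0$ under~$x^5+1$ is
$$
0,\ 1,\ 2,\ 33,\ 39135394,\ \dots,
$$
and every portrait~$(m,n)$ with~$m\ge2$ occurs. For instance, the portrait is~$(2,1)$ modulo~$31$ and~$(2,2)$ modulo~$39451$.
\end{example}

Theorem~\ref{unicritical} comes from a statement about any orbit which alternates, $2$-adically, between an odd number and twice an odd number.

\begin{theorem}\label{general}
Let~$f\in\mathbb Q[x^\ell]$, let~$\alpha\in\mathbb Q$ be wandering, and let~$m\ge1$. Assume that
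\begin{enumerate}
\item[\rm(1)] for each odd prime~$q$, either~$f$ and~$\alpha$ are integral at~$q$, or~$\ord_q(x_k)$ is strictly decreasing for~$k\ge m-1$;
\item[\rm(2)] $x_k\in\mathbb Z_2$ and~$x_{k+2}\equiv x_k\pmod{16}$ for all~$k\ge m-1$, and $\ord_2(x_{m-1}x_m)=1$.
\end{enumerate}
Then for every~$n\ge1$ with~$(\ell,n)\ne(7,2)$ there is a prime~$q$, at which~$f$ and~$\alpha$ are integral, such that
\begin{enumerate}
\item[\rm(a)] $x_m$ is periodic modulo~$q$ with least period~$n$;
\item[\rm(b)] $x_{m+n-1}/x_{m-1}$ is a unit at~$q$ and has order~$\ell$ modulo~$q$.
\end{enumerate}
If~$q$ does not divide~$x_{m-1}$, then~$\alpha$ has portrait~$(m,n)$ modulo~$q$.
\end{theorem}

For polynomials with integer coefficients, a congruence on~$f$ is enough to give condition~(2), whatever the starting point. Write~$\omega(x)$ for the number of distinct prime divisors of a non-zero integer~$x$.

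\begin{theorem}\label{integral}
Let~$\ell\ne7$, and let~$f\in\mathbb Z[x^\ell]$ satisfy
$$
f(0)\equiv1\pmod2,\qquad f(f(0))\equiv2\pmod4.
$$
Let~$\alpha\in\mathbb Z$ be wandering. Then for every~$m\ge3$,
$$
\#\{n\mid(m,n)\in\z(f,\alpha)\}\le\omega(x_{m-1}),
$$
and~$\z(f,x_m)$ contains no pair~$(0,n)$. If~$0$ is wandering, then~$\z(f,f^k(0))=\emptyset$ for all~$k\ge2$.
\end{theorem}

The first assertion fixes the preperiod and lets the period vary, so it complements the theorem of Faber and Granville.

Proofs of results like Theorem~\ref{zsig} usually bound the contribution of the old primes to a term, and compare this with the size of the term. No such bound is available here. If~$x_m$ has period~$e$ modulo~$q$, and the multiplier of its cycle has order~$n/e$ modulo~$q$, then~$q$ may divide~$x_{m+n}-x_m$ to a much higher power than it divides~$x_{m+e}-x_m$. We avoid multiplicities altogether. To each prime we attach a sequence of~$n$ Hilbert symbols, in such a way that a prime of period~$e$ gives a sequence of period~$e$, whatever its multiplicity. The primes above~$2$ give a sequence which is not a sum of sequences of shorter period, so reciprocity produces a prime of period~$n$.

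Quadratic symbols have been used to find prime divisors of odd multiplicity by Rotkiewicz~\cite{rotkiewicz} and Granville~\cite{granville} for Lehmer and Lucas sequences, and by Stoll~\cite{stoll} for the critical orbit of~$x^2+c$. Our symbols are built from differences~$y-\eta y'$, with~$\eta$ a root of unity. For periodic points~$y,y'$ these are the dynamical units of Benedetto~\cite{benedetto}, and Zhang~\cite{zhang} has recently studied their quotients modulo powers in his work on uniform boundedness.

\subsection{Polynomials fixing the origin}

When~$f(0)=0$, the prime in Theorem~\ref{general} never divides~$x_{m-1}$, so the starting point can be chosen freely in a residue class.

\begin{theorem}\label{fixed}
Let~$\ell\ne7$, and let~$f\in\mathbb Z[\frac12][x^\ell]$ satisfy~$f(0)=0$. Let~$\alpha\in\mathbb Z$ be wandering, and assume that condition~{\rm(2)} of Theorem~\ref{general} holds with~$m=1$. Then~$\z(f,f(\alpha))=\emptyset$.
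\end{theorem}

\begin{example}\label{degree20}
Let
$$
f(x)=2x^5+\tfrac1{32}x^5(1-x^5)^3.
$$
Theorem~\ref{fixed} applies to every integer~$\alpha\equiv1\pmod{16}$.
\end{example}

Theorem~\ref{general} is proved in Section~\ref{proofgeneral}, and the two examples are worked out in Section~\ref{examples}. Theorem~\ref{unicritical} and its corollary are deduced in Section~\ref{proofunicritical}, and Theorems~\ref{integral} and~\ref{fixed} in Section~\ref{proofintegral}.

\section{Proof of Theorem~\ref{general}}\label{proofgeneral}

Let~$\theta$ be a primitive~$\ell$th root of unity, and put
$$
\zeta=\theta^2,\qquad K=\mathbb Q(\zeta).
$$
The field~$K$ has no real places and is unramified at the primes not dividing~$\ell$. Every~$\ell$th root of unity~$\eta$ is a square in~$K$, and if~$\eta\ne1$ then~$1-\eta$ is a unit at the primes not dividing~$\ell$.

For a prime~$\q$ of~$K$, write~$[x,y]_\q\in\mathbb F_2$ for the quadratic Hilbert symbol in additive notation. We use the following standard facts (see~\cite[Chap.~XIV]{serre}). The symbol is symmetric and bilinear, it vanishes if either entry is a square in~$K_\q$, and~$[x,1-x]_\q=0$. If~$K_\q(\sqrt x)$ is the unramified quadratic extension of~$K_\q$, then~$[x,y]_\q=\ord_\q(y)\bmod2$. In particular, if~$\q$ is odd and~$x$ is a unit at~$\q$, then
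\begin{equation}\label{tame}
[x,y]_\q=\chi_\q(x)\ord_\q(y),
\end{equation}
where~$\chi_\q(x)$ is~$0$ if~$x$ is a square modulo~$\q$ and is~$1$ otherwise. For~$x,y\in K^*$ almost all of the symbols vanish and, since~$K$ has no real places, Hilbert's reciprocity law reads
\begin{equation}\label{reciprocity}
\sum_\q[x,y]_\q=0.
\end{equation}

The first two lemmas concern the sum
$$
[x,y]_2=\sum_{\q\mid2}[x,y]_\q.
$$
The first is classical, and we include the short proof.

\begin{lemma}\label{trace}
If~$g,h\in K$ are integral at the primes above~$2$, then
$$
[1+2g,1+2h]_2\equiv\Tr_{K/\mathbb Q}(gh)\pmod2.
$$
\end{lemma}

\begin{proof}
We may assume that~$gh\ne0$. Fix~$\q\mid2$, and put~$x=-2g$,~$y=-2h$ and~$w=1-xy$. The field~$K_\q(\sqrt w)$ is generated by a root of~$Z^2+Z+gh$. It is therefore unramified, and it equals~$K_\q$ exactly when~$\Tr_{K_\q/\mathbb Q_2}(gh)$ is even. In particular~$w$ pairs trivially with units. Since
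$$
\frac{1-x}{w}+\frac{x(1-y)}{w}=1,
$$
the symbol of these two summands vanishes. Expanding it gives~$[1-x,1-y]_\q=[w,x]_\q$. If~$g$ is a unit at~$\q$ then~$\ord_\q(x)=1$, so this symbol is~$\Tr_{K_\q/\mathbb Q_2}(gh)\bmod2$. Otherwise the trace is even and~$w$ is a square, so the same is true. Now sum over~$\q$.
\end{proof}

Put
$$
\tau(i)=\Tr_{K/\mathbb Q}(\zeta^i)\bmod2,\qquad\kappa_k=\tau(2k+1)+\tau(k+2).
$$
Notice that~$\tau(i)=\tau(-i)=\tau(2i)$. If~$\ell$ is prime, then~$\tau(i)=1$ exactly when~$\ell\nmid i$. If~$\ell=9$, then~$\tau(i)=1$ exactly when~$i\equiv\pm3\pmod9$. It follows that
\begin{equation}\label{kappavalues}
\kappa_{-1}=0,\qquad\kappa_{-2}=1,\qquad\kappa_2=1\mbox{ if }\ell=5,\qquad\kappa_3=0\mbox{ if }\ell\ge9.
\end{equation}

\begin{lemma}\label{kappa}
Let~$s,t\in\mathbb Q$ be integral at~$2$, with~$\ord_2(st)=1$. For~$k\in\mathbb Z$ put
$$
G_k=\frac{t-\zeta^{k+1}s}{t-\zeta^ks},\qquad\rho=\frac{(1-\zeta)s}{t-\zeta s}.
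$$
Then~$[G_k,\rho]_2=\kappa_k$.
\end{lemma}

\begin{proof}
Assume first that~$s$ is even, and put~$r=s/t$, so that~$r\equiv2\pmod4$. Then
$$
G_k=\frac{1-\zeta^{k+1}r}{1-\zeta^kr},\qquad\rho=r\rho',\qquad\mbox{where }\rho'=\frac{1-\zeta}{1-\zeta r}.
$$
An~$\ell$th root of unity~$\eta$ is a square, so~$[1-\eta r,r]_2=[1-\eta r,\eta r]_2=0$. Hence~$[G_k,\rho]_2=[G_k,\rho']_2$. Now
$$
1-\zeta=(1-\theta)^2\Bigl(1+\frac{2\theta}{1-\theta}\Bigr),
$$
so modulo~$4$ we have
$$
G_k\equiv1+2\zeta^k(1+\zeta),\qquad\frac{\rho'}{(1-\theta)^2}\equiv1+2\Bigl(\frac{\theta}{1+\theta}+\zeta\Bigr).
$$
Since~$1+\zeta\equiv(1+\theta)^2\pmod2$,
$$
\zeta^k(1+\zeta)\Bigl(\frac{\theta}{1+\theta}+\zeta\Bigr)\equiv\theta^{2k+1}+\theta^{2k+4}\pmod2.
$$
By Lemma~\ref{trace},~$[G_k,\rho']_2=\tau(2k+1)+\tau(2k+4)=\kappa_k$.

If~$s$ is odd, put~$r=t/s$, so that again~$r\equiv2\pmod4$. In this case
$$
G_k=\zeta\,\frac{1-\zeta^{-k-1}r}{1-\zeta^{-k}r},\qquad\rho=\frac{1-\zeta^{-1}}{1-\zeta^{-1}r}.
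$$
The factor~$\zeta$ is a square, and the calculation of~$[G_k,\rho']_2$ above applies with~$\theta^{-1}$ in place of~$\theta$. The answer is unchanged because~$\tau(-i)=\tau(i)$.
\end{proof}

Now assume the hypotheses of Theorem~\ref{general}, and let~$n\ge2$. Define
$$
y_0=\zeta x_{m-1},\qquad y_k=x_{m-1+k}\quad\mbox{and}\quad A_k=y_k-y_0\quad\mbox{for }k\ge1.
$$
Since~$f(\eta x)=f(x)$ whenever~$\eta^\ell=1$, we have~$y_{k+1}=f(y_k)$ for all~$k\ge0$. Choose
\begin{equation}\label{choice}
a=\begin{cases}
\phantom{-}1&\mbox{if~$n$ is odd, or if~$n=2$ and~$\ell=5$},\\
-2&\mbox{if~$n$ is even and~$n\ge4$},\\
\phantom{-}2&\mbox{if~$n=2$ and~$\ell\ge9$}.
\end{cases}
\end{equation}
Neither~$\zeta^a$ nor~$\zeta^{a+1}$ is~$1$, and if~$n\ge3$ they are both primitive~$\ell$th roots of unity. For~$\eta\in\{\zeta^a,\zeta^{a+1}\}$ and~$0\le j<n$, put
$$
u_j(\eta)=y_{j+1}-\eta y_j,\qquad v_j(\eta)=y_0-\eta y_j,
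$$
so that
\begin{equation}\label{uva}
u_j(\eta)-v_j(\eta)=A_{j+1}.
\end{equation}
None of the numbers~$A_k$,~$u_j(\eta)$,~$v_j(\eta)$ is zero. For~$v_0(\eta)$ this holds because~$x_{m-1}\ne0$ by condition~(2). If any of the others vanished, then applying~$f$ would give a repetition in the orbit of~$\alpha$. We may therefore define
$$
U_j=\frac{u_j(\zeta^{a+1})}{u_j(\zeta^a)},\qquad V_j=\frac{v_j(\zeta^{a+1})}{v_j(\zeta^a)},
$$
and, for each prime~$\q$ of~$K$,
\begin{equation}\label{defb}
b_j(\q)=\Bigl[U_j,\frac{A_n}{A_{j+1}}\Bigr]_\q+\Bigl[V_j,\frac{A_{j+1}}{A_1}\Bigr]_\q,\qquad0\le j<n.
\end{equation}

\begin{lemma}\label{local}
Let~$\q$ be an odd prime of~$K$ at which~$f$ and~$\alpha$ are integral.
\begin{enumerate}
\item[\rm(i)] If~$y_0$ is not periodic modulo~$\q$, then~$b_j(\q)=0$ for all~$j$.
\item[\rm(ii)] If~$y_0$ is periodic modulo~$\q$ with least period~$e>1$, then every~$u_j(\eta)$ is a unit at~$\q$, and
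$$
b_j(\q)=\chi_\q(U_j)\ord_\q(A_n).
$$
\item[\rm(iii)] If~$y_0$ is fixed modulo~$\q$, then~$b_j(\q)$ is independent of~$j$.
\end{enumerate}
\end{lemma}

\begin{proof}
All congruences are modulo~$\q$. Fix~$j$ and~$\eta$, write~$u=u_j(\eta)$ and~$v=v_j(\eta)$, and put
$$
\beta=[u,A_n/A_{j+1}]_\q+[v,A_{j+1}/A_1]_\q.
$$
Then~$b_j(\q)$ is the sum of the values of~$\beta$ for the two choices of~$\eta$. Applying~$f$ to the congruences~$y_{j+1}\equiv\eta y_j$ and~$y_0\equiv\eta y_j$, and recalling that~$n\ge j+1$, we find that
\begin{align}
u\equiv0&\implies y_{j+2}\equiv y_{j+1}\implies A_n\equiv A_{j+1},\label{uzero}\\
v\equiv0&\implies y_{j+1}\equiv y_1\implies A_{j+1}\equiv A_1.\label{vzero}
\end{align}

In case~(i) every~$A_k$ is a unit. If~$u$ is a unit, the first symbol in~$\beta$ vanishes by~\eqref{tame}. If it is not, then~$A_n/A_{j+1}$ is a square in~$K_\q$ by~\eqref{uzero}, and again the symbol vanishes. The second symbol vanishes in the same way, by~\eqref{vzero}.

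In case~(ii), no~$y_k$ is fixed modulo~$\q$. So~$A_1$ is a unit, and~$u$ is a unit by~\eqref{uzero}. If~$A_{j+1}$ is a unit, then the second symbol vanishes as in case~(i), and~$\beta=\chi_\q(u)\ord_\q(A_n)$. If~$A_{j+1}\equiv0$, then~$v\equiv u$ by~\eqref{uva}, so
$$
\beta=\chi_\q(u)\bigl(\ord_\q(A_n/A_{j+1})+\ord_\q(A_{j+1}/A_1)\bigr)=\chi_\q(u)\ord_\q(A_n).
$$

In case~(iii), suppose first that~$\ell y_0\not\equiv0$. Then~$u\equiv v\equiv(1-\eta)y_0$ is a unit, so
$$
\beta=\chi_\q\bigl((1-\eta)y_0\bigr)\ord_\q(A_n/A_1),
$$
which does not depend on~$j$. Suppose finally that~$\ell y_0\equiv0$. Then~$f'(y_0)\equiv0$, because~$f$ is a polynomial in~$x^\ell$. For~$k\ge1$ we have
$$
\frac{y_{k+1}-y_k}{y_k-y_{k-1}}\equiv f'(y_0)\equiv0,
$$
and it follows that~$A_k/A_1\equiv1$. Every~$A_k/A_1$ is therefore a square in~$K_\q$, and~$\beta=0$.
\end{proof}

For a rational prime~$q$, collect the symbols above~$q$ into the polynomial
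$$
B_q(T)=\sum_{j=0}^{n-1}\ \sum_{\q\mid q}b_j(\q)\,T^j\in\mathbb F_2[T].
$$
By~\eqref{reciprocity},
\begin{equation}\label{sumzero}
\sum_qB_q(T)=0.
\end{equation}
Let~$\Phi_n\in\mathbb F_2[T]$ be the reduction of the~$n$th cyclotomic polynomial. If a sequence~$b_0,\dots,b_{n-1}$ in~$\mathbb F_2$ has period~$e$, where~$e\mid n$ and~$e<n$, then~$\sum b_jT^j$ is a multiple of~$(T^n-1)/(T^e-1)$. Hence
\begin{equation}\label{periodic}
\sum_{j=0}^{n-1}b_jT^j\equiv0\pmod{\Phi_n}.
\end{equation}

\begin{lemma}\label{odd}
Let~$q$ be an odd prime with~$B_q\not\equiv0\pmod{\Phi_n}$. Then~$f$ and~$\alpha$ are integral at~$q$, and~$q$ has properties~{\rm(a)} and~{\rm(b)} of Theorem~\ref{general}.
\end{lemma}

\begin{proof}
Suppose that~$\ord_q(x_k)$ is strictly decreasing for~$k\ge m-1$. Modulo each~$\q\mid q$ we then have~$U_j\equiv1$ for all~$j$, and~$V_j\equiv\zeta$ for~$j\ge1$. These elements are squares in~$K_\q$, and~$V_0$ is paired with~$1$ in~\eqref{defb}, so~$B_q=0$. By condition~(1), therefore,~$f$ and~$\alpha$ are integral at~$q$.

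Apply Lemma~\ref{local} to the primes~$\q\mid q$. In cases~(i) and~(iii) the sequence~$b_j(\q)$ is constant. In case~(ii) it is zero if~$e\nmid n$, because then~$A_n$ is a unit, and it has period~$e$ if~$e\mid n$. By~\eqref{periodic}, there must be a prime~$\q\mid q$ modulo which~$y_0$ has least period~$n$, and for which~$\chi_\q(U_j)\ne0$ for some~$j$. Since~$x_m=y_1$, this gives~(a). Moreover~$q\nmid\ell$, since otherwise~$\zeta\equiv1$, and so~$U_j\equiv1$, modulo~$\q$.

If~$q\nmid x_{m-1}$, then~$y_n\equiv y_0$ says that~$x_{m+n-1}/x_{m-1}\equiv\zeta\pmod\q$, which gives~(b).

Assume now that~$q\mid x_{m-1}$. If~$n=2$, then~$y_0\equiv y_2\equiv0$, so~$U_0\equiv1$ and~$U_1\equiv\zeta$ modulo~$\q$, contrary to the choice of~$\q$. Thus~$n\ge3$. The point~$0$ has least period~$n$ modulo~$q$, so case~(ii) of Lemma~\ref{local} applies to every prime above~$q$. Suppose that~(b) fails. Then~$x_{m+n-1}/x_{m-1}$ is not congruent to~$\zeta$ modulo any of these primes. Hence~$A_n=x_{m+n-1}-\zeta x_{m-1}$ has the same order
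$$
\nu=\min\{\ord_q(x_{m+n-1}),\ord_q(x_{m-1})\}
$$
at all of them. Also
$$
u_j(\eta)\equiv x_{m+j}-\eta x_{m+j-1}\pmod q
$$
for every~$j$; this is an equality for~$j\ge1$, and it holds for~$j=0$ because~$q\mid x_{m-1}$. As~$q$ is unramified, the sum~$\sum_{\q\mid q}\chi_\q(u_j(\eta))$ vanishes exactly when
$$
N_{K/\mathbb Q}(x_{m+j}-\eta x_{m+j-1})
$$
is a square modulo~$q$. This norm is the same for~$\eta=\zeta^a$ and for~$\eta=\zeta^{a+1}$, since these are conjugate when~$n\ge3$. Therefore
$$
\sum_{\q\mid q}b_j(\q)=\nu\sum_{\q\mid q}\chi_\q(U_j)=0
$$
for all~$j$. This gives~$B_q=0$, a contradiction, so~(b) holds.
\end{proof}

\begin{lemma}\label{two}
$B_2\not\equiv0\pmod{\Phi_n}$.
\end{lemma}

\begin{proof}
Put~$s=x_{m-1}$ and~$t=x_m$, and use the notation of Lemma~\ref{kappa}. We have~$y_0=\zeta s$, and by condition~(2), modulo~$16$,
$$
y_k\equiv t\mbox{ for odd }k,\qquad y_k\equiv s\mbox{ for even }k\ge2.
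$$
Write~$x\sim y$ if~$x/y$ is a square in~$K_\q$ for every~$\q\mid2$; this holds whenever~$x/y\equiv1\pmod8$. At these primes~$t-\eta s$ is a unit for every~$\ell$th root of unity~$\eta$, and~$(1-\zeta)s$ has order at most~$1$. It follows that
$$
A_k/A_1\sim1\mbox{ for odd }k,\qquad A_k/A_1\sim\rho\mbox{ for even }k.
$$
In the same way~$U_0=G_{a+1}$ and~$U_j\sim G_a$ for even~$j\ge2$, while for odd~$j$
$$
U_j\sim\frac{s-\zeta^{a+1}t}{s-\zeta^at}=\frac{\zeta}{G_{-a-1}},\qquad
V_j\sim\frac{\zeta s-\zeta^{a+1}t}{\zeta s-\zeta^at}=\frac{\zeta}{G_{-a}}.
$$
For even~$j$, the element~$V_j$ is paired with a square in~\eqref{defb}. Writing~$B_2=\sum b_jT^j$, Lemma~\ref{kappa} now gives the following values of~$b_j$:
$$
\begin{array}{c|ccc}
&j=0&j\ge2\mbox{ even}&j\mbox{ odd}\\ \hline
n\mbox{ odd}&0&0&\kappa_{-a-1}+\kappa_{-a}\\
n\mbox{ even}&\kappa_{a+1}&\kappa_a&\kappa_{-a}
\end{array}
$$
We evaluate these using~\eqref{kappavalues} and~\eqref{choice}.

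If~$n$ is odd, then~$a=1$, and~$b_j=\kappa_{-2}+\kappa_{-1}=1$ for odd~$j$. Hence
$$
(1+T)B_2=T+T^2+\dots+T^{n-1}\equiv1\pmod{\Phi_n}.
$$

If~$n$ is even and~$n\ge4$, then~$a=-2$, so~$b_0=0$ and~$b_j=1$ for even~$j\ge2$. The coefficients of~$B_2+1$ therefore have period~$2$, and~$B_2\equiv1\pmod{\Phi_n}$ by~\eqref{periodic}.

If~$n=2$, then~$\Phi_n=T+1$ and~$B_2\equiv\kappa_{a+1}+\kappa_{-a}\pmod{\Phi_n}$. This is~$\kappa_2+\kappa_{-1}=1$ when~$\ell=5$, and~$\kappa_3+\kappa_{-2}=1$ when~$\ell\ge9$.

In each case~$B_2$ is invertible modulo~$\Phi_n$, which has positive degree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Let~$n\ge2$. By~\eqref{sumzero} and Lemma~\ref{two}, there is an odd prime~$q$ with~$B_q\not\equiv0\pmod{\Phi_n}$. By Lemma~\ref{odd},~$f$ and~$\alpha$ are integral at~$q$, and~(a) and~(b) hold.

Let~$n=1$. The number~$x=x_m/x_{m-1}$ has~$\ord_2(x)=\pm1$, so~$|x|\ne1$. Apply Theorem~\ref{zsig} to~$|x|$, with~$k=\ell$ if~$x>0$ and with~$k=2\ell$ if~$x<0$. This gives a prime~$q$ satisfying~(b), and such a prime is odd. Since~$\ord_q(x_m)=\ord_q(x_{m-1})$, condition~(1) shows that~$f$ and~$\alpha$ are integral at~$q$. Now~$x_m^\ell\equiv x_{m-1}^\ell$, so~$x_{m+1}\equiv x_m\pmod q$, which is~(a).

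Finally, let~$n$ be arbitrary and assume that~$q\nmid x_{m-1}$. By~(b), the terms~$x_{m-1}$ and~$x_{m+n-1}$ are distinct modulo~$q$. By~(a), they have the same image under~$f$ modulo~$q$, and~$x_{m+n-1}$ is periodic. A map is injective on its periodic points, so~$x_{m-1}$ is not periodic modulo~$q$. The portrait of~$\alpha$ is therefore~$(m,n)$.
\end{proof}

\section{Explicit Examples}\label{examples}

{\sc Example~\ref{x5+1}.}
We follow the proof for~$m=n=2$, where~$\ell=5$ and~$a=1$. Here~$y_0=\zeta$,~$y_1=2$ and~$y_2=33$. The element~$A_1=2-\zeta$ has norm~$31$, and~$A_2=33-\zeta$ has norm~$31\cdot39451$. By Lemma~\ref{local}, the only odd prime at which~$b_0(\q)$ and~$b_1(\q)$ can differ is~$\q=(39451,\zeta-33)$. Lemma~\ref{two} and reciprocity therefore predict that
$$
U_0U_1=\frac{(2-\zeta^3)(33-2\zeta^2)}{(2-\zeta^2)(33-2\zeta)}
$$
is not a square modulo~$\q$. On putting~$\zeta=33$, it becomes a square times
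$$
-3\cdot5\cdot13\cdot293\cdot1087
$$
modulo~$39451$. Among these factors,~$-1$,~$3$ and~$1087$ are non-residues and the others are residues, which confirms the prediction.

\smallskip

{\sc Example~\ref{degree20}.}
If~$x\equiv1\pmod{16}$, then~$2^{12}$ divides~$(1-x^5)^3$, so~$f(x)\equiv2\pmod{32}$. If~$x\equiv2\pmod{32}$, then~$f(x)\equiv(x/2)^5\equiv1\pmod{16}$. Thus the orbit of an integer~$\alpha\equiv1\pmod{16}$ consists of integers, and it satisfies condition~(2) with~$m=1$. It is infinite because~$f(1)=2$ and~$|f(x)|>|x|$ for~$|x|\ge2$.

\section{Proof of Theorem~\ref{unicritical}}\label{proofunicritical}

For the orbit of~$0$, the possibility that~$q$ divides~$x_{m-1}$ is removed by the rigid divisibility of the orbit (compare~\cite{rice}).

\begin{lemma}\label{rigid}
In Theorem~\ref{general}, suppose that~$\alpha=0$ and~$m\ge2$. Then~$q\nmid x_{m-1}$.
\end{lemma}

\begin{proof}
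Suppose that~$q\mid x_{m-1}$. Then~$0$ is periodic modulo~$q$. Its least period is~$n$ by~(a), so~$n\mid m-1$. Let~$\nu=\ord_q(x_n)\ge1$. Since~$f^n$ is a polynomial in~$x^\ell$ with constant term~$x_n$,
$$
\ord_q\bigl(x_{(k+1)n}-x_n\bigr)\ge\ell\ord_q(x_{kn})
$$
for~$k\ge1$. By induction,~$x_{kn}\equiv x_n\pmod{q^{\nu+1}}$ for all~$k\ge1$. Hence~$x_{m+n-1}/x_{m-1}\equiv1\pmod q$, which contradicts~(b).
\end{proof}

\begin{lemma}\label{alternate}
Let~$f\in\mathbb Q[x^\ell]$ and~$\alpha\in\mathbb Q$ be integral at~$2$, with~$f(0)$ odd and~$f(f(0))\equiv2\pmod4$. Then condition~{\rm(2)} of Theorem~\ref{general} holds for all~$m\ge3$, and also for~$m=2$ if~$\alpha$ is even.
\end{lemma}

\begin{proof}
If~$x_k$ is even, then~$32$ divides~$x_k^\ell$. Hence~$x_{k+1}\equiv f(0)$ and~$x_{k+2}\equiv f(f(0))$ modulo~$32$. In particular~$x_{k+2}$ is even, so from~$x_{k+1}$ onwards the orbit alternates between these two classes. If~$\alpha$ is even we may take~$k=0$. If~$\alpha$ is odd, then~$x_1\equiv f(f(0))\equiv0\pmod2$, and we may take~$k=1$.
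\end{proof}

\begin{proof}[Proof of Theorem~\ref{unicritical}]
Take~$\alpha=0$. The hypotheses give~$c^{d-1}\equiv1\pmod4$, so
$$
f(f(0))=c(c^{d-1}+1)\equiv2\pmod4.
$$
By Lemma~\ref{alternate}, condition~(2) holds for all~$m\ge2$. If~$\ord_q(c)<0$, then~$\ord_q(x_k)=d^{k-1}\ord_q(c)$ for~$k\ge1$. This gives condition~(1), and it shows that~$0$ is wandering when~$c\notin\mathbb Z$. If~$c\in\mathbb Z$, then~$|x_2|\ge2|c|$, and~$|f(x)|>|x|$ whenever~$|x|\ge2|c|$, so again~$0$ is wandering.

Theorem~\ref{general} and Lemma~\ref{rigid} now give a prime~$q$ modulo which~$0$ has portrait~$(m,n)$. Property~(b) shows that~$q\equiv1\pmod\ell$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{empty}]
Modulo any prime, and for any~$m,k\ge0$,
\begin{equation}\label{shift}
\alpha\mbox{ has portrait }(m+k,n)\implies x_k\mbox{ has portrait }(m,n).
\end{equation}
Together with Theorem~\ref{unicritical}, this proves the first assertion. It also shows that~$\z(f,c)$ contains no pair with~$m\ge1$. Doerksen and Haensch~\cite{DH} proved that if~$c\ne\pm1$ is an integer and~$0$ is wandering for~$x^d+c$, then for every~$n\ge1$ some prime divides~$f^n(0)$ and divides no~$f^k(0)$ with~$1\le k<n$. Modulo such a prime,~$c$ has portrait~$(0,n)$.
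\end{proof}

\section{Proof of Theorems~\ref{integral} and~\ref{fixed}}\label{proofintegral}

In both theorems~$f$ and~$\alpha$ are integral at every odd prime, so condition~(1) of Theorem~\ref{general} holds.

\begin{proof}[Proof of Theorem~\ref{integral}]
Fix~$m\ge3$. By Lemma~\ref{alternate}, condition~(2) holds, and in particular~$x_{m-1}\ne0$. For each~$n\ge1$, Theorem~\ref{general} gives a prime~$q_n$ modulo which~$x_m$ has portrait~$(0,n)$. These primes are distinct, so at most~$\omega(x_{m-1})$ of them divide~$x_{m-1}$. Modulo each of the others,~$\alpha$ has portrait~$(m,n)$.

If~$0$ is wandering, then Theorem~\ref{general} and Lemmas~\ref{rigid} and~\ref{alternate} show that~$\z(f,0)$ contains no pair with~$m\ge2$. The last assertion follows from~\eqref{shift}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fixed}]
Condition~(2) for~$m=1$ implies condition~(2) for every~$m\ge1$. Let~$m,n\ge1$, and let~$q$ be the prime given by Theorem~\ref{general}. Since~$f(0)=0$, the polynomial~$f^n$ is divisible by~$x^\ell$, so
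$$
\ord_q(x_{m+n-1})\ge\ell\ord_q(x_{m-1})\ge0.
$$
By~(b), the terms~$x_{m+n-1}$ and~$x_{m-1}$ have the same order at~$q$, so this order is zero. Hence~$\alpha$ has portrait~$(m,n)$ modulo~$q$, and the theorem follows from~\eqref{shift} with~$k=1$.
\end{proof}

\end{document}
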